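\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Hy{\mathbb{H}}
\def\I{\mathrm{Id}}
\def\SL{\mathbf{SL}(2,\R)}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pos}{pos}

\begin{document}

\begin{center}
\large\bfseries Veech groups of Loch Ness monsters of finite area
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We prove that a $k$--generated subgroup of $\SL$ is the Veech group of a Loch Ness monster of finite area as soon as its nontrivial elements have traces large enough in terms of $k$. No arithmetic condition is needed, and the groups obtained fill open sets in Teichm\"uller spaces. The main tool is an extension of the Thurston--Veech construction from two periodic directions to any finite set of directions.
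\end{abstract}

\section{Introduction}

The \emph{Veech group} of a flat surface consists of the differentials of its orientation preserving affine homeomorphisms. It is not known which groups arise from compact flat surfaces \cite[Problems 5, 6]{HMSZ}, but there are strong arithmetic restrictions. If such a group contains a hyperbolic element, then its traces are algebraic integers in one number field \cite{T,KS}. If it also contains a parabolic element, then this field is totally real \cite{HL}.

For surfaces of infinite area the picture is the opposite. Przytycki, Schmith\"usen and Valdez \cite{PSV} realized every countable subgroup of $\mathbf{GL}_+(2,\R)$ without contractions on a tame \emph{Loch Ness monster}, that is, on a surface of infinite genus with one end. Other topological types were treated in \cite{RV,A1}. All these surfaces contain one piece for each element of the group, and the group permutes the pieces freely. This forces infinite area, a drawback pointed out in \cite{A1}.

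Our aim is to realize groups on surfaces of finite area, where affine homeomorphisms are recurrent and no piece can be moved off itself forever. Only special groups have been obtained in this setting. Chamanara's surface has a Veech group generated essentially by two parabolic elements \cite{Ch}. Bowman found a surface whose Veech group is virtually generated by one hyperbolic element \cite{B}. Hooper's version of the Thurston--Veech construction gives surfaces with two parabolic symmetries, which generate a group depending on one real parameter (see \cite{H,DHV}). Using covers of Chamanara's surface, Artigiani, Randecker, Sadanand, Valdez and Weitze-Schmith\"usen realized all countable free groups up to abstract isomorphism \cite{A2}.

\medskip
Our main result is the following.

\begin{theorem}
\label{main}
For every $k\geq 1$ there is a constant $\tau(k)>2$ with the following property. Let $G\subset\SL$ be a group generated by $k$ elements, such that $|\tr g|\geq\tau(k)$ for all $g\in G\setminus\{\I\}$. Then every nontrivial subgroup of $G$ is the Veech group of a flat surface of finite area which is a Loch Ness monster.
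\end{theorem}

The hypothesis says that $\Hy/G$ is a hyperbolic surface with no cusps and no short closed geodesics. The conclusion is an equality of groups of matrices, and it applies to infinitely generated subgroups as well.

\begin{corollary}
\label{cor}
\begin{enumerate}
\item[(i)] Let $g_1,\ldots,g_k\in\SL$ be hyperbolic, no two having a common eigenline. For all large $n$, the group $\langle g_1^n,\ldots,g_k^n\rangle$ is the Veech group of a Loch Ness monster of finite area.
\item[(ii)] Let $\Sigma$ be the interior of a compact orientable surface with nonempty boundary and negative Euler characteristic. The Teichm\"uller space of complete hyperbolic structures on $\Sigma$ without cusps contains a nonempty open set, every point of which is uniformized by the Veech group of a Loch Ness monster of finite area.
\end{enumerate}
\end{corollary}

In particular, finiteness of the area imposes no algebraic relation on the generators of a Veech group. As far as we know, no open set of Schottky groups was previously known to lie in Veech groups of surfaces of finite area.

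Theorem \ref{main} rests on a result about parabolic elements. The constructions of Thurston \cite{T}, Veech \cite{Ve} and Hooper \cite{H} produce cylinder decompositions in two directions. We prescribe any number of directions, together with the shear in each of them.

\begin{theorem}
\label{parabolic}
For every $\alpha>0$ there is a constant $T$ with the following property. Let $P_1,\ldots,P_d\in\SL$ be matrices of trace $2$ with $||P_i-\I||\geq T$, whose fixed lines make pairwise angles at least $\alpha$. Then there is a Loch Ness monster of finite area whose Veech group contains $P_1,\ldots,P_d$.
\end{theorem}

These results fall short of a classification in finite area. We do not realize groups with short closed geodesics or with torsion, and in Theorem \ref{parabolic} we do not determine the whole Veech group. The problems for compact surfaces are not addressed.

\medskip
The paper is arranged as follows. Section \ref{prel} fixes the terminology. In Section \ref{par} we prove Theorem \ref{parabolic} by building a surface in layers of decreasing area, in the spirit of cutting and stacking \cite{AOW}. This is the central construction.

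In Section \ref{exact} we cut the Veech group down to a prescribed subgroup by taking a branched double cover (Proposition \ref{subgroups}). Branching over a non-periodic point to decrease a Veech group is an idea used by Hubert and Schmidt \cite{HS}. Here we need a whole orbit of branch points, and we have to make it leave every compact set.

In Section \ref{traces} we show that every group with large traces lies in a group to which Proposition \ref{subgroups} applies. For this we use short carrier graphs, as in the work of White \cite{W}.

\section{Preliminaries}
\label{prel}

A \emph{flat surface} is a connected Riemann surface $S$ with a non-zero holomorphic $1$--form. Away from the zeros, which are cone points, it has an atlas whose transition maps are translations of $\R^2$. An \emph{affine homeomorphism} of $S$ preserves the set of zeros and is affine in these charts. Post-composing the charts with $g\in\SL$ preserves the area and conjugates the Veech group by $g$. See \cite{DHV} for background.

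\medskip
A \emph{direction} $\theta$ is a line through the origin of $\R^2$. We choose a unit vector $u_\theta$ on it. The \emph{height} of $z\in\R^2$ with respect to $\theta$ is the determinant $u_\theta\wedge z$. Every matrix of trace $2$ in $\SL$ with fixed line $\theta$ has the form
$$P_\theta z=z+t_\theta\,(u_\theta\wedge z)\,u_\theta,\qquad |t_\theta|=||P_\theta-\I||.$$
In the coordinates $x=\langle u_\theta,z\rangle$, $y=u_\theta\wedge z$ it reads $(x,y)\mapsto(x+t_\theta y,y)$.

A \emph{$\theta$--cylinder} of circumference $\ell$ is the quotient of $\{a\leq y\leq b\}$ by the translation $(\ell,0)$. If
\begin{equation}
\label{modulus}
t_\theta(b-a)/\ell\in\Z,
\end{equation}
then the \emph{twist} $(x,y)\mapsto(x+t_\theta(y-a),y)$ has differential $P_\theta$ and fixes the boundary of the cylinder pointwise.

\begin{definition}
Consider a family of convex polygons, each with a finite set of \emph{vertices} on its boundary, which includes its corners. We delete the vertices and glue some pairs of the resulting edges by translations. The edges that are not glued are \emph{free}.

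A \emph{$\theta$--strip} is a trapezoid in this surface, possibly degenerate to a triangle, swept out by segments of direction $\theta$ running from one free edge to another. These segments are its \emph{leaves}. Only the top and the bottom leaf may meet vertices. The two sides of the strip that lie in the free edges are its \emph{ends}.
\end{definition}

Likewise, we allow the boundary of a cylinder to pass through deleted vertices.

\section{Parabolic elements}
\label{par}

In this section we prove Theorem \ref{parabolic}. Let $\Theta$ be the set of fixed lines of the given matrices, which we now denote by $P_\theta$. We may assume that $\alpha\leq\frac{\pi}{8}$ and, after adding matrices, that $|\Theta|\geq 4$. Note that $|\Theta|\leq\frac{\pi}{\alpha}$. Put $s=\sin\alpha$, and let $K\subset\R$ be the countable field generated by the numbers $t_\theta$ and the coordinates of the vectors $u_\theta$.

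\medskip
Here is an outline. We start with a triangle and want to close up its leaves, in all directions of $\Theta$ at once. To do this we cut the boundary into short \emph{gates} and attach to each gate a \emph{horn}, in which the different directions drift apart. Once they are apart, we can join the two ends of each leaf by a \emph{band}. The length of the band is adjusted so that the new cylinder satisfies \eqref{modulus}.

The horns and bands form a new layer, which has unclosed leaves of its own, so we repeat the process. If the gates are short, then the new layer has much less area than the old one. On the other hand \eqref{modulus} fails for very thin cylinders. We therefore have to keep the heights of all new cylinders comparable to the size of the gates.

\medskip
We use constants that depend only on $\alpha$ and are chosen in the following order. First we fix rational numbers $A\geq\frac{4}{\alpha}$ and $B\geq\frac{14}{s}$ and a small $\eps>0$, and put $c=\eps s$. Next we fix a large $C$, then a small rational $\rho>0$, and finally a large $T$.

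We construct \emph{layers} $U_0,U_1,\ldots$, each made of finitely many polygons with vertices in $K^2$. The free edges of $U_0\cup\ldots\cup U_n$ will all belong to $U_n$, and we call them the free edges of $U_n$. Writing $r=\rho^n$, we require the following.
\begin{enumerate}
\item[(L1)] The free edges of $U_n$ have directions in $\Theta$ and lengths at least $r$.
\item[(L2)] For each $\theta\in\Theta$, the surface $U_0\cup\ldots\cup U_n$ is a union of finitely many $\theta$--cylinders satisfying \eqref{modulus} and finitely many $\theta$--strips, with disjoint interiors. These strips lie in $U_n$, have heights at least $cr$, and have leaves of length at most $Cr$. Their ends tile the free edges transverse to $\theta$.
\end{enumerate}
From now on a \emph{strip} of $U_n$ means one of the strips in (L2).

Let $U_0$ be a triangle whose sides have directions in $\Theta$ and whose shortest side has length $1$. Its sides have length at most $\frac1s$. For each $\theta\in\Theta$ the heights of two of its vertices are equal or differ by at least $s$. Hence (L1) and (L2) hold.

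\medskip
Assume that $U_n$ has been constructed. Put $r=\rho^n$ and $r'=\rho r$.

\begin{definition}
A finite set of \emph{cut points} with coordinates in $K$, lying on the free edges of $U_n$, is \emph{admissible} if
\begin{itemize}
\item it divides the free edges into segments of length at most $3r'$, called \emph{gates}, and
\item in each strip, the heights of the top, of the bottom, and of the cut points on the two ends are pairwise at least $\eps r'$ apart.
\end{itemize}
The leaves through the cut points divide each strip into \emph{lanes}.
\end{definition}

Each end of a lane lies in one gate. So the height of a lane is between $\eps r'$ and $3r'$.

\begin{lemma}
\label{cut}
Suppose that one additional height is specified in some of the strips. Then there is an admissible set of cut points whose heights in each strip are at least $3\eps r'$ away from the specified one. It remains admissible if each cut point is moved along its edge by at most $\eps r'$, keeping its coordinates in $K$.
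\end{lemma}

\begin{proof}
Divide each free edge into intervals of length between $r'$ and $2r'$. We choose one cut point in the middle third of each interval, one interval after another. Then the gates have length at most $\frac83r'$, and cut points on the same edge are at least $\frac23r'$ apart.

In each strip containing the new point, we require its height to be at least $3\eps r'$ away from the top, the bottom, the specified height and the heights of the earlier cut points. For each $\theta$ transverse to the edge, the current interval meets at most two $\theta$--strips, because $cr>2r'$. On each end of such a strip the earlier cut points have heights at least $\frac23sr'$ apart. Thus the number of heights that can interfere with our choice is bounded in terms of $\alpha$. Each of them excludes a segment of length at most $6\eps r'/s$. For small $\eps$, an open part of the middle third remains, and we choose there a point with coordinates in $K$.

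The last assertion follows from the margins in these estimates.
\end{proof}

\begin{construction}
\label{layer}
Fix an admissible set of cut points, and regard them as vertices from now on.

Let $\sigma$ be a gate. Translate $\sigma$ out of $U_n$ along each direction $\theta\in\Theta$ transverse to $\sigma$, until it reaches the line parallel to $\sigma$ at distance $Ar'$. Call the translate $\sigma_\theta$. There are at least three translates. Any two of them are shifted by at least $A\alpha r'\geq4r'$, so they are separated by a \emph{gap} of length at least $r'$.

The \emph{horn} over $\sigma$ is the convex hull of $\sigma$ and all the $\sigma_\theta$. It is a trapezoid, and we glue it to $U_n$ along $\sigma$. Its side opposite to $\sigma$ is its \emph{mouth}. Its two other sides are its \emph{legs}, and they are parallel to the two extreme directions.

Now consider a lane of direction $\theta$ with ends in the gates $\sigma,\sigma'$. Prolong its leaves through the two horns. They arrive at segments of $\sigma_\theta$ and $\sigma'_\theta$. We join these two segments by a \emph{band}, which is a trapezoid with two \emph{sides} of direction $\theta$ and two \emph{ends} glued to these segments. The endpoints of the segments become vertices. The prolonged lane and the band together form a $\theta$--cylinder.

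It remains to choose the length of the band, or equivalently the circumference $\ell$ of the cylinder. We require that
\begin{itemize}
\item some leaf of the band has length in $[Br',(B+1)r']$, and
\item $\ell\in K$, and $\ell$ satisfies \eqref{modulus}.
\end{itemize}
The layer $U_{n+1}$ is the union of all horns and bands.
\end{construction}

The ends of a band have length at most $3r'$, so the lengths of its leaves differ by at most $6r'$. We choose $C\geq\frac1s$ so that all horns and bands have diameter at most $\frac12Cr'$. This choice does not depend on $\rho$. The circumferences of the new cylinders are then at most $2Cr$.

\begin{lemma}
\label{tune}
Let $J\subset(0,2Cr]$ be a closed interval of length $r'$, and let $|L|\geq4C^2r/\rho$. Then $L/\ell\in\Z$ for some $\ell\in J$.
\end{lemma}

\begin{proof}
As $\ell$ runs through $J$, the number $L/\ell$ sweeps out an interval of length at least $|L|r'/(2Cr)^2\geq1$.
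\end{proof}

For a lane of height $h\geq\eps\rho r$ and for large $T$, the lemma applies to $L=t_\theta h\in K$. Hence the bands required in Construction \ref{layer} exist.

\begin{lemma}
\label{induction}
The layer $U_{n+1}$ satisfies (L1) and (L2).
\end{lemma}

\begin{proof}
The free edges of $U_{n+1}$ are the legs, the gaps and the sides of the bands. This gives (L1).

Fix $\theta\in\Theta$. The new $\theta$--cylinders cover the $\theta$--strips of $U_n$, the bands of direction $\theta$, and the parallelograms between the gates $\sigma$ and their translates $\sigma_\theta$. They meet only those free edges of $U_{n+1}$ that are parallel to $\theta$. We divide the rest of $U_{n+1}$ into $\theta$--strips of three kinds.

\smallskip
(a) Consider a band whose direction is not $\theta$. With respect to $\theta$, the heights of its two ends form two intervals at distance at least $(Bs-6)r'\geq r'$. The leaves at the intermediate heights run from one side of the band to the other. They form the \emph{middle strip} of the band. Every other leaf in the band meets exactly one of its ends.

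\smallskip
(b) A horn whose gate is parallel to $\theta$ is a single strip of height $Ar'$, running from leg to leg.

\smallskip
(c) Consider a horn whose gate $\sigma$ is transverse to $\theta$. Every leaf in it meets the mouth. The vertices divide the mouth into edges of length at least $\eps r'$, each of which is a gap or an end of a band. Let $I$ be such an edge, not contained in $\sigma_\theta$. Inside the horn, the leaves through $I$ all end on the same leg. In the other direction they end on $I$, if $I$ is a gap. Otherwise they enter a band whose direction is not $\theta$, and by (a) they all end on the same side of it. So they form a strip of height at least $\eps sr'=cr'$.

\smallskip
These strips cover the rest of $U_{n+1}$. Each leaf meets at most one horn and one band, so it has length at most $Cr'$.
\end{proof}

Let $X$ be the union of all the layers, for any sequence of choices allowed in Construction \ref{layer}. Each polygon has finitely many vertices, and all its edges are glued. Hence $X$ is a flat surface without cone points.

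\begin{lemma}
\label{area}
The surface $X$ has finite area.
\end{lemma}

\begin{proof}
Let $N_n$ be the number of horns in $U_n$, and put $N_0=1$. Each horn meets at most $3|\Theta|/\eps$ bands. Thus, for a constant $C'$ independent of $\rho$, the layer $U_n$ has area at most $C'N_n\rho^{2n}$, and its free edges have total length at most $C'N_n\rho^n$. Every gate on these edges has length at least $\eps\rho^{n+1}$. Hence $N_{n+1}\leq C'N_n/(\eps\rho)$, and the area of $U_n$ is at most $C'(C'\rho/\eps)^n$. This is summable for small $\rho$.
\end{proof}

\begin{lemma}
\label{connected}
Every layer is connected.
\end{lemma}

\begin{proof}
Assume that $U_n$ is connected. Call two of its gates \emph{linked} if their horns lie in the same component of $U_{n+1}$. The gates at the two ends of a lane are linked. A leaf issuing from a cut point ends in the interior of a gate, by admissibility. So the two gates adjacent to this cut point are linked. Consequently all gates on one free edge are linked, and we can speak of linked free edges. The two edges containing the ends of a strip are linked.

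If $n=0$, then any two sides of the triangle are joined by the strip parallel to the third one. Let $n>0$. The two sides of a band are joined by a middle strip. In a horn, consider the direction $\theta$ of one of the legs. The strips of type (c) in direction $\theta$ join the other leg to every gap and to every band that is not attached to $\sigma_\theta$. Using both legs, we see that the legs, the gaps and the sides of all the bands attached to this horn are linked. Since $U_n$ is connected, all its free edges are linked.
\end{proof}

\begin{lemma}
\label{monster}
The surface $X$ is a Loch Ness monster. So is every double cover of $X$ branched over an infinite closed discrete set.
\end{lemma}

\begin{proof}
By induction on $n$, turning around any vertex of $U_0\cup\ldots\cup U_n$ leads to a free edge of $U_n$. Indeed, gluing a horn to a gate adds, at each endpoint of the gate, a corner bounded by a free leg. Around a vertex on a mouth we reach a leg, a gap or a side of a band.

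Let $Y$ be obtained from $U_0\cup\ldots\cup U_n$ by removing small open sectors at all the vertices of its polygons. The sets $Y$ of this form are compact, and every compact subset of $X$ lies in one of them. By Lemma \ref{connected}, the union of the later layers is connected, and it stays so after removing its intersection with $Y$. By the first paragraph, each removed sector is joined to it outside $Y$. Hence $X\setminus Y$ is connected, and $X$ has one end. In a double cover as in the statement, the preimage of $X\setminus Y$ is connected, since it contains a branch point. So the cover has one end too.

Through almost every point of $U_n$ there pass closed geodesics in two different directions of $\Theta$, contained in $U_{n-1}\cup U_n\cup U_{n+1}$. All their crossings have the same sign, so their intersection number is not zero. The same holds for suitable components of their preimages in the cover. Since $n$ is arbitrary, both surfaces have infinite genus.
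\end{proof}

\medskip\par\noindent\textbf{Proof of Theorem \ref{parabolic}.}
By Lemmas \ref{area} and \ref{monster}, the surface $X$ is a Loch Ness monster of finite area. By (L2), for each $\theta\in\Theta$ it is a locally finite union of $\theta$--cylinders with disjoint interiors, all satisfying \eqref{modulus}. Their twists fit together to an affine homeomorphism $f_\theta$ of $X$ with differential $P_\theta$.
\qed

\section{Prescribed Veech groups}
\label{exact}

In this section we prove the following.

\begin{proposition}
\label{subgroups}
Let $P_1,\ldots,P_{2d}$ satisfy the hypothesis of Theorem \ref{parabolic}, with $T$ sufficiently large in terms of $\alpha$. Let $H$ be a nontrivial subgroup of the group generated by the matrices $P_{2j}^{-1}P_{2j-1}$, for $1\leq j\leq d$. Then $H$ is the Veech group of a Loch Ness monster of finite area.
\end{proposition}

We keep the notation of Section \ref{par}, adding a pair of matrices if $d=1$. The pairing of the matrices gives an involution $\theta\mapsto\bar\theta$ of $\Theta$ without fixed points. Put $g_\theta=f_{\bar\theta}^{-1}f_\theta$, so that $g_{\bar\theta}=g_\theta^{-1}$. Let $F$ be the free group with one generator $g_\theta$ for each pair $\{\theta,\bar\theta\}$. It acts on $X$, and $H$ is contained in the image of the differential $D\colon F\rightarrow\SL$.

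As in \cite{PSV}, a \emph{mark} is an oriented geodesic segment. We call two arcs in $X$ \emph{equivalent}, and write $m\sim m'$, if they have the same endpoints and the closed curve they form is trivial in $H_1(X;\Z/2)$.

The plan is to use the freedom in Construction \ref{layer} to make an orbit of marks descend through the layers. The twists stretch a mark, but we arrange that the stretched mark is equivalent to a short one in the next layer. We then glue two copies of $X$ along a part of this orbit. The endpoints of the marks will not have coordinates in $K$, and this will exclude unwanted affine homeomorphisms.

\begin{lemma}
\label{marks}
The choices in Construction \ref{layer} can be made so that $X$ contains a locally finite family of disjoint marks $m_\gamma$, for $\gamma\in F$, with the following properties.
\begin{enumerate}
\item[(i)] We have $g(m_\gamma)\sim m_{g\gamma}$ for all $g,\gamma\in F$, with the initial point sent to the initial point.
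\item[(ii)] The mark $m_1$ lies in $U_0$. The four coordinates of its endpoints $p,p'$, together with $1$, are linearly independent over $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We place finitely many marks in each layer. Every mark $m$ has a set of \emph{active} directions. For each active direction $\theta$ it will have one \emph{successor} $m'$, lying in a band of direction $\theta$ in the next layer. The rules are as follows.
\begin{itemize}
\item The only mark in $U_0$ is $m_1$, and all directions are active for it.
\item If $m$ lies in an even layer, then $m'\sim f_\theta(m)$. The only active direction of $m'$ is $\bar\theta$.
\item If $m$ lies in an odd layer, then $m'\sim f_\theta^{-1}(m)$. All directions except $\theta$ are active for $m'$.
\end{itemize}
Given this, the marks in $U_{2n}$ correspond to the reduced words of length $n$ in $F$. Namely, if the word $g_\theta\gamma$ is reduced, then $m_{g_\theta\gamma}$ is the successor of the $\theta$--successor of $m_\gamma$. Thus $g_\theta(m_\gamma)\sim m_{g_\theta\gamma}$ for such words. Applying $g_\theta^{-1}$ gives the same relation for the words that are not reduced, and (i) follows.

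We keep the following conditions on a mark $m$ in $U_n$ with holonomy vector $v$. As before $r=\rho^n$ and $r'=\rho r$.
\begin{enumerate}
\item[(M1)] The mark $m$ lies in a polygon containing no other mark. For each active $\theta$, it lies in a $\theta$--strip contained in this polygon, at distance at least $cr$ from the boundary of the strip.
\item[(M2)] We have $|v|<\rho^2r$, and $|u_\theta\wedge v|>\rho^8r$ for each active $\theta$.
\item[(M3)] If $n$ is even, then $|v|<\rho^4r$. If $n$ is odd, then $|u_\theta\wedge v|<\rho^7r$ for the active $\theta$.
\end{enumerate}

\medskip\noindent\textbf{Step 1.} \emph{The first mark.}

\smallskip
The triangle $U_0$ has area at least $\frac s2$ and diameter at most $\frac1s$. So, for small $\eps$, it contains a point whose height in each direction of $\Theta$ differs from the heights of the vertices by more than $2c$. Let $m_1$ start at this point, have length $\frac12\rho^4$, and make an angle at least $\frac\alpha2$ with each direction of $\Theta$. Then (M1)--(M3) hold. Since $K$ is countable, a small perturbation of the endpoints gives (ii).

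\medskip\noindent\textbf{Step 2.} \emph{Each pair $(m,\theta)$, with $m$ in $U_n$ and $\theta$ active, has two cut points of its own.}

\smallskip
In the strip given by (M1), specify the height of the initial point of $m$. Choose the cut points by Lemma \ref{cut}. Since $|v|<\rho r'\leq\eps r'$, the mark lies in one lane. It stays at least $\eps r'$ away from the top and the bottom of this lane, even after the cut points are moved by at most $\eps r'$.

Since $3r'<cr$, the top and the bottom of the lane are determined by two cut points. They lie on the polygon containing $m$, within $3r'/s$ of the endpoints of the $\theta$--leaf through the initial point of $m$. By (M1), the endpoints of these leaves for different active directions are at least $csr$ apart. For small $\rho$ we have $csr>6r'/s$. Hence different pairs $(m,\theta)$ use different cut points, and we can move them independently.

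\medskip\noindent\textbf{Step 3.} \emph{There is a vector $v'$ with $u_\theta\wedge v'=u_\theta\wedge v$ which satisfies (M2) and (M3) for the successor of $m$.}

\smallskip
Put $\Delta=u_\theta\wedge v$. If $n$ is even, then $|\Delta|<\rho^3r'$. We determine $v'$ by $u_{\bar\theta}\wedge v'=\frac12\rho^7r'$. Then $|v'|\leq2\rho^3r'/s<\rho^2r'$, as required.

If $n$ is odd, then $|\Delta|<\rho^6r'$. We determine $v'$ by $\langle u_\theta,v'\rangle=\frac12\rho^4r'$. Then $|v'|<\rho^4r'$, and for each $\theta'\neq\theta$ we have
$$|u_{\theta'}\wedge v'|\geq\tfrac12s\rho^4r'-\rho^6r'>\rho^8r'.$$

\medskip\noindent\textbf{Step 4.} \emph{The successor.}

\smallskip
We use the coordinates $(x,y)$ of Section \ref{prel} in the $\theta$--strip containing $m$. Let $m$ start at $(x_0,y_0)$, and write $v=(\xi,\Delta)$ and $v'=(\xi',\Delta)$. Let $a<b$ be the heights of the bottom and the top of the lane of $m$. Put $t=t_\theta$ if $n$ is even and $t=-t_\theta$ if $n$ is odd. The map $f_\theta^{\pm1}$ will send $m$ to the segment
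$$\text{starting at }\ (x_0+t(y_0-a),\,y_0),\quad\text{with holonomy }\ (\xi+t\Delta,\,\Delta),$$
in a cylinder whose circumference $\ell$ is still to be chosen.

The leaf at height $y_0$, prolonged to the mouths of the two horns, has endpoints that do not depend on the cut points. Let $J$ be the interval of those $\ell$ for which the band has length in $[Br',(B+1)r']$ at height $y_0$. We make three adjustments.

First, by (M2) the number $L=\frac12(\xi+t\Delta-\xi')$ satisfies $|L|\geq\frac12(T\rho^8-2)r$. For large $T$, Lemma \ref{tune} gives $\ell\in J$ and $j\in\Z$ with
$$\xi+t\Delta=\xi'+2j\ell.$$
The conditions on $v'$ are open. So after perturbing $\ell$ and $\xi'$ we may assume that $\ell\in J\cap K$.

Second, we move $a$ within $K$, by at most $\ell/|t|$, so that modulo $\ell$ the point $(x_0+t(y_0-a),y_0)$ is within $r'$ of the midpoint of the leaf of the band at height $y_0$.

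Third, we move $b$ by at most $\ell/|t|$ so that \eqref{modulus} holds. Then $b\in K$.

These adjustments move two cut points by at most $2Cr/(Ts)$, which is less than $\eps r'$ for large $T$. By Step 2 and Lemma \ref{cut}, we can make them for all pairs $(m,\theta)$ simultaneously and keep the set of cut points admissible. For all the other lanes we then choose bands using Lemma \ref{tune}.

Let $m'$ be the mark in the band which starts at $(x_0+t(y_0-a),y_0)$ and has holonomy $v'$. It has the same endpoints as $f_\theta^{\pm1}(m)$. The closed curve they form winds $2j$ times around the cylinder, so they are equivalent.

It remains to verify (M1) for $m'$. No other mark lies in its band, and by Step 2 it is at least $\eps r'\geq cr'$ away from the sides of the band. Let $\theta'\neq\theta$. With respect to $\theta'$, the heights of the points of $m'$ differ from those of the ends of the band by at least $(\frac12Bs-5)r'\geq r'$. Hence $m'$ lies in the middle strip of direction $\theta'$, at distance at least $cr'$ from its boundary.
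\end{proof}

\begin{construction}
\label{cover}
Let $X$ be as in Lemma \ref{marks}, and let $\widetilde H=D^{-1}(H)\subset F$. Take two copies of $X$, cut both along the marks $m_\gamma$ with $\gamma\in\widetilde H$, and reglue them crosswise. We obtain a double cover $S\rightarrow X$, branched over the set $Z$ of the endpoints of these marks. It is a flat surface whose cone points are the points over $Z$.
\end{construction}

\begin{lemma}
\label{lift}
The Veech group of $S$ contains $H$.
\end{lemma}

\begin{proof}
The monodromy of the cover along a loop $\beta$ in $X\setminus Z$ is the sum, modulo $2$, of the intersection numbers of $\beta$ with the marks $m_\gamma$, for $\gamma\in\widetilde H$. Let $g\in\widetilde H$. By Lemma \ref{marks}(i) we have $g(Z)=Z$, and the intersection number of $g(\beta)$ with $m_{g\gamma}$ equals that of $\beta$ with $m_\gamma$ modulo $2$. Thus $g$ preserves the monodromy. Hence it lifts to an affine homeomorphism of $S$ with the same differential.
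\end{proof}

\begin{lemma}
\label{rigid}
The Veech group of $S$ is contained in $H$.
\end{lemma}

\begin{proof}
The polygons of $X$ have vertices in $K^2$, so they are glued by translations in $K^2$. Hence the coordinates define a map $\pos\colon X\rightarrow\R^2/K^2$, which we pull back to $S$. The holonomy of a path from $z$ to $z'$ is congruent to $\pos z'-\pos z$.

The matrices $P_\theta$ have entries in $K$, and so do the heights and circumferences of all our cylinders. By the formula for the twist, $\pos f_\theta(z)=P_\theta\pos z$. Therefore the positions of the cone points of $S$ are exactly the elements
\begin{equation}
\label{positions}
hp\quad\text{and}\quad hp',\qquad h\in H.
\end{equation}
By Lemma \ref{marks}(ii), an element $Mp+M'p'$ of $\R^2/K^2$, where $M,M'$ are matrices over $K$, determines $M$ and $M'$.

Let $\psi$ be an affine homeomorphism of $S$ with differential $M$. The holonomy vectors of closed curves in $S$ lie in $K^2$, span $\R^2$, and are permuted by $M$. So $M$ has entries in $K$, and for all $z,z'\in S$ we have
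\begin{equation}
\label{difference}
\pos\psi(z')-\pos\psi(z)=M(\pos z'-\pos z).
\end{equation}

Let $z$ be the cone point over $p$. Suppose that $\pos\psi(z)=hp'$ for some $h\in H$. Choose $h'\in H\setminus\{\I\}$ and a cone point $z'$ with position $h'p$. By \eqref{difference}, the cone point $\psi(z')$ has position $M(h'-\I)p+hp'$, which is not in the list \eqref{positions}. This is a contradiction.

Hence $\pos\psi(z)=hp$ for some $h\in H$. Now let $z'$ be the cone point over $p'$. By \eqref{difference}, its image has position $(h-M)p+Mp'$. This is in the list \eqref{positions} only if $M=h$.
\end{proof}

\medskip\par\noindent\textbf{Proof of Proposition \ref{subgroups}.}
The surface $S$ of Construction \ref{cover} has finite area by Lemma \ref{area}. Since $\widetilde H$ is a nontrivial subgroup of a free group, the set $Z$ is infinite. So $S$ is a Loch Ness monster by Lemma \ref{monster}. Its Veech group equals $H$ by Lemmas \ref{lift} and \ref{rigid}.
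\qed

\begin{remark}
The surfaces $X$ and $S$ are not tame in the sense of \cite{PSV}. They are metrically incomplete, whereas an incomplete tame surface has an infinite angle singularity and hence infinite area.
\end{remark}

\section{Groups with large traces}
\label{traces}

In this section we deduce Theorem \ref{main} from Proposition \ref{subgroups}. For $g\in\SL$ of norm greater than $1$, let $g^+$ be the major axis of the image of the unit disc under $g$. We begin with a criterion in terms of generators.

\begin{proposition}
\label{separated}
For every $\alpha>0$ there is a constant $R$ with the following property. Let $g_1,\ldots,g_d\in\SL$ have norms at least $R$, and assume that the $2d$ lines $g_j^+,(g_j^{-1})^+$ make pairwise angles at least $\alpha$. Then every nontrivial subgroup of $\langle g_1,\ldots,g_d\rangle$ is the Veech group of a Loch Ness monster of finite area.
\end{proposition}

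\begin{proof}
Let $g$ be one of the $g_j$, and put $\lambda=||g||$. We write $g$ as a product of two parabolic matrices.

Choose an orthonormal basis $e_1,e_2$ with $|ge_1|=\lambda$ and $|ge_2|=\lambda^{-1}$. Then $ge_1$ spans $g^+$ and $e_2$ spans $(g^{-1})^+$. By the assumption on the angles, $|\langle ge_1,e_1\rangle|\geq\lambda\sin\alpha$. Hence $|\tr g-2|\geq\lambda\sin\alpha-3$.

Consider the unit vector $u=\lambda^{-1/2}e_1+(1-\lambda^{-1})^{1/2}e_2$. We have $\lambda^{1/2}\leq|gu|\leq2\lambda^{1/2}$. As $\lambda\rightarrow\infty$, the angle between $u$ and $(g^{-1})^+$ tends to $0$. So do the angles that $gu$ and $gu-u$ make with $g^+$. In particular $u\wedge gu\neq0$ for large $\lambda$. Define
$$Pz=z+t\,(u\wedge z)\,u,\qquad t=\frac{\tr g-2}{u\wedge gu}.$$
Then $|t|\geq(\lambda\sin\alpha-3)/(2\lambda^{1/2})$, and the matrix $Q=gP^{-1}$ has trace
$$\tr g-t\,(u\wedge gu)=2.$$
Since $(Q-\I)u=gu-u$, the fixed line of $Q$ is spanned by $gu-u$, and $||Q-\I||\geq\lambda^{1/2}-1$.

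Thus $g=QP$. If $R$ is large, then the $2d$ matrices $P,Q^{-1}$ obtained from $g_1,\ldots,g_d$ satisfy the hypothesis of Proposition \ref{subgroups} with $\frac\alpha2$ in place of $\alpha$.
\end{proof}

\medskip\par\noindent\textbf{Proof of Corollary \ref{cor}.}
As $n\rightarrow\infty$, the lines $(g_j^n)^+$ and $(g_j^{-n})^+$ converge to the two eigenlines of $g_j$. So (i) follows from Proposition \ref{separated}.

For (ii), take a hyperbolic structure on $\Sigma$ without cusps. Its group has a free basis which pairs half-planes with disjoint closures. The $n$th powers of the basis elements pair smaller half-planes in the same cyclic order, so they also uniformize a surface homeomorphic to $\Sigma$. For large $n$, their lifts to $\SL$ satisfy the hypothesis of Proposition \ref{separated} with strict inequalities. The same then holds for all nearby structures.
\qed

\medskip
A group with large traces need not have generators as in Proposition \ref{separated}, but it is contained in a group that does.

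\begin{lemma}
\label{carrier}
Let $G_n$ be nontrivial $k$--generated subgroups of $\SL$ such that the infimum of $|\tr g|$ over $G_n\setminus\{\I\}$ tends to infinity. Then, after passing to a subsequence, there are $d\geq1$ and matrices $g_{1,n},\ldots,g_{d,n}$ such that
\begin{enumerate}
\item[(i)] $G_n$ is conjugate in $\SL$ to a subgroup of $\langle g_{1,n},\ldots,g_{d,n}\rangle$,
\item[(ii)] the norms $||g_{j,n}||$ tend to infinity, and the lines $(g_{j,n}^{\pm1})^+$ converge to $2d$ distinct lines.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $n$, the group $G_n$ is discrete, does not contain $-\I$, and acts freely on $\Hy$. The least length of an essential loop in $\Hy/G_n$ tends to infinity. We may assume that all $G_n$ have the same minimal number $k'\leq k$ of generators.

A \emph{carrier graph} is a finite connected graph with first Betti number $k'$, together with a piecewise smooth map to $\Hy/G_n$ which is surjective on $\pi_1$. Let $L_n$ be the infimum of the lengths of carrier graphs.

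\medskip\noindent\textbf{Step 1.} \emph{There are carrier graphs of length $L_n+O(1)$ whose edges are geodesics with lengths tending to infinity.}

\smallskip
Take a carrier graph of length at most $L_n+1$. We remove vertices of valence $1$, erase those of valence $2$ (keeping one if the graph is a circle), and straighten the edges. At most $3k$ edges remain. After passing to a subsequence, the graph does not depend on $n$, and the length of each edge is bounded or tends to infinity.

Every embedded cycle is essential in $\Hy/G_n$, since otherwise $G_n$ would be generated by $k'-1$ elements. Hence the edges of bounded length form a forest. We contract each of its components to a point and straighten the other edges again. This changes their lengths by a bounded amount.

\medskip\noindent\textbf{Step 2.} \emph{The angles between the edges at each vertex are bounded away from zero.}

\smallskip
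Otherwise, along a subsequence, two half-edges at a vertex have lifts which stay within distance $1$ of each other for a length $l_n\rightarrow\infty$. We may assume that $l_n$ is less than a third of the length of every edge. Identify the two initial segments of length $l_n$, and reconnect the second half-edge by an arc of length at most $1$. The result is a carrier graph which is shorter by at least $l_n-1$. For large $n$ this contradicts the definition of $L_n$.

\medskip\noindent\textbf{Step 3.} \emph{The generators.}

\smallskip
We suppress $n$ from the notation. Lift each vertex $v$ to a point $\tilde v\in\Hy$, and choose $h_v\in\SL$ with $h_v(i)=\tilde v$. An oriented edge $e$ from $v$ to $w$ lifts to a geodesic from $\tilde v$ to $\gamma_e\tilde w$, for a unique $\gamma_e\in G_n$. Put
$$g_e=h_v^{-1}\gamma_eh_w.$$
Reversing $e$ inverts $g_e$. The products of the $g_e$ along closed edge paths based at a vertex $v_0$ form the group $h_{v_0}^{-1}G_nh_{v_0}$. This gives (i), with one generator for each unoriented edge.

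The distance from $i$ to $g_e(i)$ is the length of $e$, and it equals $2\log||g_e||$. So the norms tend to infinity. If $e$ and $e'$ start at the same vertex, then the angle between $g_e^+$ and $g_{e'}^+$ is half the angle between $e$ and $e'$. By Step 2, after passing to a subsequence, the lines $g_e^+$ for the edges starting at a given vertex converge to distinct lines.

Finally, multiplying $h_v$ on the right by a rotation turns the lines $g_e^+$ for the edges starting at $v$, and does not affect the other lines. We choose these rotations, independently of $n$, so that all the limit lines are distinct. This gives (ii).
\end{proof}

\medskip\par\noindent\textbf{Proof of Theorem \ref{main}.}
Suppose that no constant $\tau(k)$ works. Then there are groups $G_n$ as in Lemma \ref{carrier}, each with a nontrivial subgroup that is not the Veech group of a Loch Ness monster of finite area. Along a subsequence, and for large $n$, the matrices $g_{j,n}$ given by that lemma satisfy the hypothesis of Proposition \ref{separated} with a fixed $\alpha$. The class of Veech groups of Loch Ness monsters of finite area is closed under conjugation. Hence it contains all nontrivial subgroups of $G_n$, which is a contradiction.
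\qed

\end{document}
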